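\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\borel}{\mathcal{B}(X,d_X;p)}
\newcommand{\fks}{D_{KS,p}}

\begin{document}

\title{A Short Proof of the Stability of Barycentric Merge Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mio and Needham proved that the barycentric merge tree of a probability measure, viewed as a metric measure space with a height function, is a Lipschitz function of the measure with respect to optimal transport distances. We give a shorter, self-contained proof with the same hypotheses and the same constant. Each point of a tree is represented by its profile, the function that records the heights at which it merges with the points of the underlying space. The tree distance is the uniform distance between profiles, and the height of a point is the minimum of its profile. All trees thus sit isometrically in one space of functions, where stability follows from a single estimate obtained by concatenating two paths.
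\end{abstract}

\medskip
{\em Keywords:} Fr\'echet mean, barycenter, merge trees, Wasserstein distance, isometric embedding.

\medskip
{\em 2020 Mathematics Subject Classification:} 62R20, 62R40, 55N31

\section{Introduction}

The aim of this paper is to simplify the proof of the stability theorem for {\em barycentric merge trees} (BMTs) of Mio and Needham \cite[Theorem 4.5]{mn}. That theorem compares two different trees, and much of its original proof goes into building a metric space that contains both. We show that such a space comes with the definition of the trees, and that the remaining estimates reduce to one.

\subsection{Barycenters and Modes}

The $p$-barycenters of a probability measure $\mu$ on a metric space $(X,d_X)$ are the minimizers of its {\em deviation function} $\sigma(x)=\|d_X(x,\cdot)\|_{L^p(\mu)}$. Medians correspond to $p=1$ and Fr\'echet means to $p=2$. If $d_X$ is replaced by a diffusion distance $\theta$, the local minima of $\sigma$ describe modes instead. Minimizers can jump under small changes of $\mu$, even on a circle, which motivates the study of the sublevel sets of $\sigma$. This was done with persistent homology in \cite{hang} and with merge trees in \cite{mn}.

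\subsection{Barycentric Merge Trees}

The merge tree of a function records how the components of its sublevel sets appear and join (cf.\,\cite{morozov,curry22}). The BMT $\F$ of $\mu$ is the merge tree of $\sigma$, together with a tree distance, a height function and the pushforward of $\mu$. The theorem of Mio and Needham, restated below as Theorem \ref{T:stab}, is the inequality
\[
\fks(\F,\F')\le L(1+K)\,w_p(\mu,\mu').
\]
Here $w_p$ is the Wasserstein distance, $\fks$ is a functional version of Sturm's transportation distance \cite{sturm}, $L$ compares $\theta$ with $d_X$, and $K$ quantifies the connectivity of $X$.

The only earlier proof we know of is the original one. It introduces a merge radius on $X$ and shows that it satisfies the triangle inequality, descends to the tree and equals the tree distance \cite[Propositions 3.8 and 3.9]{mn}. It then proves that the quotient map is Lipschitz \cite[Propositions 2.5 and 3.12]{mn}, bounds the distortion of a correspondence between the two trees \cite[Lemma 4.4]{mn}, and glues the trees along this correspondence by a result from \cite{bbi}. Finally, it estimates the metric and functional parts of $\fks$ separately.

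\subsection{Merge Height Profiles}

Let $H(x,z)$ be the height at which $x,z\in X$ merge in the tree, and call $H(x,\cdot)$ the {\em profile} of $x$. Our proof rests on two identities (Proposition \ref{P:iso}): the tree distance between $x$ and $y$ equals $\|H(x,\cdot)-H(y,\cdot)\|_\infty$, and the height of $x$ equals $\min H(x,\cdot)$. Profiles are functions on $X$ whatever the measure may be, so the uniform distance also compares points of different trees. This removes the correspondence, the distortion bound and the gluing. The triangle inequality becomes that of the uniform norm, and the functional part of $\fks$ is dominated by the metric part. It remains to bound the distance between two profiles (Lemma \ref{L:detour}), and the Lipschitz property of the quotient map is a special case of that bound.

Several ingredients are not new. From \cite{mn} we keep the Minkowski estimate for deviation functions, the description of merging by paths (see also \cite{curry22,curry24}), and the choice of probabilistic coupling. We prove everything we need about them. For finite trees, $H$ is the cophenetic matrix \cite{sokal,cardona}. Its ultrametric inequality and its stability in the uniform norm are well known \cite{cm,scm,munch,gasparovic}, and Li et al.\ \cite{li} use it in a Gromov-Wasserstein comparison of merge trees. Representing a point by a row of a matrix is the idea of the Fr\'echet--Kuratowski embedding \cite{kuratowski}, and rows of the related Reeb radius serve as decorations in \cite{curry24}. Our contribution is to use the rows of $H$ as a simultaneous isometric embedding of all the trees. We have not found Proposition \ref{P:iso} in the literature, although it is elementary and may be folklore.

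\subsection{Organization}

Section \ref{S:prelim} fixes the hypotheses and proves an estimate for deviation functions. Section \ref{S:bmt} defines BMTs and studies their profiles. Section \ref{S:stab} deduces stability and consistency, and Section \ref{S:discussion} contains closing remarks.

\section{Preliminaries} \label{S:prelim}

Throughout, $(X,d_X)$ is a connected, locally path-connected Polish metric space. In such a space, every component of an open set is path connected; in particular, so is $X$. We write $\Gamma(x,y)$ for the set of continuous paths $[0,1]\to X$ from $x$ to $y$, and use the same letter for a path and its image. The symbols $\vee$ and $\wedge$ stand for maximum and minimum. For functions $f,g\colon X\to\real$, possibly unbounded, we let $\|f-g\|_\infty=\sup_X|f-g|\in[0,\infty]$.

\subsection{Deviation Functions}

Fix $1\le p<\infty$ and let $\borel$ be the set of Borel probability measures on $X$ with finite $p$-moments. We denote by $C(\mu,\mu')$ the set of couplings of two probability measures, that is, Borel probability measures on the product with marginals $\mu$ and $\mu'$. The {\em Wasserstein distance} on $\borel$ is $w_p(\mu,\mu')=\inf_{h\in C(\mu,\mu')}\|d_X\|_{L^p(h)}<\infty$.

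\begin{definition}
A pseudo metric $\theta$ on $X$ is {\em $L$-admissible}, $L>0$, if $\theta\le L\,d_X$. The associated {\em deviation function} of $\mu\in\borel$ is $\sigma(x)\coloneqq\|\theta(x,\cdot)\|_{L^p(\mu)}$.
\end{definition}

We fix such a $\theta$ and two measures $\mu,\mu'\in\borel$, and abbreviate $w=w_p(\mu,\mu')$. Objects built from $\mu'$ carry a prime.

\begin{proposition} \label{P:dev}
For all $u,v\in X$, we have $|\sigma(u)-\sigma'(v)|\le L\,(d_X(u,v)+w)$. In particular, taking $\mu'=\mu$, the function $\sigma$ is continuous.
\end{proposition}

\begin{proof}
For all $y,y'\in X$, the triangle inequality gives $\theta(v,y')\le\theta(u,y)+L\,d_X(u,v)+L\,d_X(y,y')$. Take $L^p(h)$-norms in $(y,y')$, and then the infimum over $h\in C(\mu,\mu')$. By the Minkowski inequality, $\sigma'(v)\le\sigma(u)+L\,(d_X(u,v)+w)$. Now exchange $(u,\mu)$ and $(v,\mu')$.
\end{proof}

\subsection{Connectivity Constants}

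\begin{definition}[\cite{mn}]
A number $K\ge1$ is a {\em connectivity constant} for $X$ if
\[
\inf_{\beta\in\Gamma(x,y)}\,\max_{v\in\beta}\,\big(d_X(x,v)\vee d_X(v,y)\big)\le K\,d_X(x,y)\qquad\text{for all } x,y\in X.
\]
\end{definition}

From now on, $K$ is a connectivity constant for $X$. In a geodesic space we may take $K=1$, since a geodesic from $x$ to $y$ stays within distance $d_X(x,y)$ of both endpoints.

\section{Barycentric Merge Trees and Their Profiles} \label{S:bmt}

For $x\in X$, let $C_x$ be the connected component of the sublevel set $\{\sigma\le\sigma(x)\}$ that contains $x$.

\begin{definition}[\cite{mn}] \label{D:tree}
The {\em barycentric merge tree} $T$ of $\mu$ is obtained from $X$ by identifying $x$ and $y$ whenever $\sigma(x)=\sigma(y)$ and $C_x=C_y$. Let $\alpha\colon X\to T$ be the quotient map.
\begin{enumerate}[(i)]
\item For $a=\alpha(x)$, set $C_a\coloneqq C_x$. The {\em height} of $a$ is $\kappa(a)\coloneqq\sigma(x)$.
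\item A point $c\in T$ is a {\em merge point} of $a,b\in T$ if $C_a\cup C_b\subseteq C_c$. The set of these points is denoted $\Lambda(a,b)$.
\item The {\em tree distance} is $d(a,b)\coloneqq\big(\inf_{c\in\Lambda(a,b)}\kappa(c)\big)-\big(\kappa(a)\wedge\kappa(b)\big)$.
\end{enumerate}
\end{definition}

\begin{definition}
The {\em merge height} of $x,z\in X$ is $H(x,z)\coloneqq\inf\{\kappa(c)\colon c\in\Lambda(\alpha(x),\alpha(z))\}$. The {\em profile} of $a=\alpha(x)$ is the function $\Phi_a\coloneqq H(x,\cdot)$ on $X$, which depends only on $a$.
\end{definition}

\begin{lemma} \label{L:path}
For all $x,z\in X$, we have $H(x,z)=\inf_{\gamma\in\Gamma(x,z)}\max_\gamma\sigma$. In particular, $H$ is finite.
\end{lemma}

\begin{proof}
Given $\gamma\in\Gamma(x,z)$, let $u$ maximize $\sigma$ on $\gamma$. Then $C_x\cup\gamma\cup C_z$ is a connected subset of $\{\sigma\le\sigma(u)\}$ containing $u$, so it lies in $C_u$. Thus $\alpha(u)$ is a merge point of $\alpha(x)$ and $\alpha(z)$, and $H(x,z)\le\max_\gamma\sigma$.

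Conversely, let $c\in\Lambda(\alpha(x),\alpha(z))$ and $t>\kappa(c)$. The connected set $C_c$ contains $x$ and $z$ and lies in one component of the open set $\{\sigma<t\}$. This component is path connected, so some $\gamma\in\Gamma(x,z)$ has $\max_\gamma\sigma<t$.
\end{proof}

\begin{example}
For $X=\real$, the value $H(x,z)$ is the maximum of $\sigma$ between $x$ and $z$. The profile of $\alpha(x)$ is therefore the running maximum of $\sigma$ as one moves away from $x$ in either direction. \hfill$\Diamond$
\end{example}

Reversing and concatenating paths in Lemma \ref{L:path}, and using constant paths, we see that $H$ is symmetric and that
\begin{equation} \label{E:ultra}
\sigma(x)=H(x,x)\le H(x,z)\le H(x,y)\vee H(y,z)\qquad\text{for all }x,y,z\in X.
\end{equation}
These relations imply that profiles encode both distances and heights.

\begin{proposition} \label{P:iso}
For all $a,b\in T$, we have $\kappa(a)=\min_X\Phi_a$ and $d(a,b)=\|\Phi_a-\Phi_b\|_\infty$. In particular, $d$ is a pseudo metric.
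\end{proposition}

\begin{proof}
Let $a=\alpha(x)$ and $b=\alpha(y)$. The first identity is contained in \eqref{E:ultra}. Also by \eqref{E:ultra}, both $H(y,z)$ and $H(x,y)$ are at least $\sigma(y)$, and so
\[
H(x,z)-H(y,z)\le\big(H(x,y)-H(y,z)\big)\vee0\le H(x,y)-\sigma(y),
\]
with equality throughout at $z=y$. Hence $\sup_X(\Phi_a-\Phi_b)=H(x,y)-\sigma(y)$. Symmetrically, $\sup_X(\Phi_b-\Phi_a)=H(x,y)-\sigma(x)$. The larger of these two numbers is $d(a,b)$.
\end{proof}

Next we compare profiles, changing the point and the measure at the same time.

\begin{lemma}[The Detour Lemma] \label{L:detour}
For all $x,y\in X$,
\[
\big\|\Phi_{\alpha(x)}-\Phi'_{\alpha'(y)}\big\|_\infty\le L\,\big(K\,d_X(x,y)+w\big).
\]
\end{lemma}

\begin{proof}
Let $s>K\,d_X(x,y)$ and choose $\beta\in\Gamma(y,x)$ that stays within distance $s$ of $x$. For $z\in X$ and $\gamma\in\Gamma(x,z)$, following $\beta$ and then $\gamma$ gives a path from $y$ to $z$. Every point of this path is within distance $s$ of a point of $\gamma$. By Proposition \ref{P:dev}, we have $\sigma'\le\max_\gamma\sigma+L(s+w)$ along it. Taking the infimum over $\gamma$ and using Lemma \ref{L:path}, we get
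\[
H'(y,z)\le H(x,z)+L(s+w).
\]
Let $s$ decrease to $K\,d_X(x,y)$, and then exchange $(x,\mu)$ and $(y,\mu')$.
\end{proof}

We give $T$ the topology and Borel sets defined by $d$. For $\mu'=\mu$, the last two results say that $\alpha$ is $KL$-Lipschitz. Therefore $\alpha_\sharp\mu$ is a Borel probability measure on $T$ with finite $p$-moments.

\begin{definition}[\cite{mn}]
The {\em functional BMT} of $\mu$ is $\F\coloneqq(T,d,\alpha_\sharp\mu,\kappa)$.
\end{definition}

\section{Stability and Consistency} \label{S:stab}

\subsection{The Distance Between Functional Trees}

A {\em metric coupling} of $\F$ and $\F'$ is a real-valued pseudo metric $\delta$ on $T\sqcup T'$ that agrees with $d$ on the support of $\alpha_\sharp\mu$ and with $d'$ on the support of $\alpha'_\sharp\mu'$.

\begin{definition}[\cite{mn}, after \cite{sturm}]
The {\em functional Kantorovich-Sturm distance} is
\[
\fks(\F,\F')\coloneqq\inf_{\delta,\bar h}\,\Big(\int_{T\times T'}\delta(a,b)^p\,d\bar h(a,b)\Big)^{1/p}\vee\Big(\int_{T\times T'}|\kappa(a)-\kappa'(b)|^p\,d\bar h(a,b)\Big)^{1/p},
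\]
where $\delta$ ranges over metric couplings and $\bar h$ over $C(\alpha_\sharp\mu,\alpha'_\sharp\mu')$.
\end{definition}

\subsection{The Stability Theorem}

\begin{theorem}[Mio--Needham] \label{T:stab}
Let $(X,d_X)$ be a connected, locally path-connected Polish metric space with connectivity constant $K\ge1$, let $\theta$ be an $L$-admissible pseudo metric, and let $1\le p<\infty$. The functional BMTs of any $\mu,\mu'\in\borel$ satisfy
\[
\fks(\F,\F')\le L(1+K)\,w_p(\mu,\mu').
\]
If $X$ is geodesic and $\theta=d_X$, then $\fks(\F,\F')\le2\,w_p(\mu,\mu')$.
\end{theorem}

\begin{proof}
For any two points of $T\sqcup T'$, let $\delta$ be the uniform distance between their profiles. By Proposition \ref{P:iso}, $\delta$ restricts to $d$ on $T$ and to $d'$ on $T'$, and by Lemma \ref{L:detour} it is finite on $T\times T'$. Thus $\delta$ is a metric coupling, and it is continuous on $T\times T'$ by the triangle inequality. It also dominates differences in height:
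\[
|\kappa(a)-\kappa'(b)|=|\min\Phi_a-\min\Phi'_b|\le\delta(a,b).
\]
For $h\in C(\mu,\mu')$, the measure $\bar h=(\alpha\times\alpha')_\sharp h$ couples $\alpha_\sharp\mu$ and $\alpha'_\sharp\mu'$. Lemma \ref{L:detour} and the Minkowski inequality now give
\begin{equation} \label{E:main}
\fks(\F,\F')\le\Big(\int_{X\times X}\delta\big(\alpha(x),\alpha'(y)\big)^p\,dh(x,y)\Big)^{1/p}\le L\,\big(K\,\|d_X\|_{L^p(h)}+w\big).
\end{equation}
The infimum of the right side over $h$ is $L(1+K)w$. For the last assertion, take $K=L=1$.
\end{proof}

The proof is complete. We record that its constant is optimal for geodesic spaces, and then derive consistency as in \cite[Corollary 4.7]{mn}.

\begin{example}[Sharpness]
Let $X$ be a star with $n$ edges of unit length, with its path metric, and let $\theta=d_X$. Take $\mu$ to be the Dirac mass at the center and $\mu'$ the uniform measure on the $n$ tips, so that $w=1$. Then $\sigma=0$ at the center and $\sigma'=2(1-1/n)^{1/p}$ at every tip. The height term alone gives $\fks(\F,\F')\ge2(1-1/n)^{1/p}$. Letting $n\to\infty$ shows that, for every $p$, no constant smaller than $2$ works for all geodesic spaces. \hfill$\Diamond$
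\end{example}

\begin{corollary}[Consistency]
Under the hypotheses of Theorem \ref{T:stab}, let $\mu_n$ be the empirical measure of the first $n$ terms of a sequence of independent samples from $\mu$, and let $\F_n$ be its functional BMT. Then $\fks(\F,\F_n)\to0$ almost surely.
\end{corollary}

\begin{proof}
Almost surely, $\mu_n\to\mu$ weakly \cite[Theorem 11.4.1]{dudley}, and the $p$-moments of $\mu_n$ about a fixed point converge to that of $\mu$ by the strong law of large numbers. On a Polish space, these two conditions imply $w_p(\mu,\mu_n)\to0$ \cite[Theorem 6.9]{villani}. Apply Theorem \ref{T:stab}.
\end{proof}

Since Theorem \ref{T:stab} holds for every sample, any rate for $w_p(\mu,\mu_n)$, such as those in \cite{weed}, passes to the trees with the factor $L(1+K)$.

\section{Summary and Concluding Remarks} \label{S:discussion}

We proved the stability of BMTs by placing all trees in one space of functions and comparing them there. The choice of profiles matters for the constant. The usual Kuratowski embedding uses the rows of $d$, which involve both a merge height and the height of an endpoint. Each of these can move by $Lw$, so the same reasoning would give only $L(2+K)$. The rows of $H$ move by at most $Lw$, and they also retain the height function.

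The argument yields a little more than Theorem \ref{T:stab}, because the embedding of a tree does not depend on the tree it is compared with. By Lemma \ref{L:detour}, the profiles of all measures in $\borel$ lie in a single translate of $\ell^\infty(X)$. In that fixed metric space, the second inequality in \eqref{E:main} shows that the law of the profile of a $\mu$-random point is an $L(1+K)$-Lipschitz function of $\mu$ for the ordinary Wasserstein distance. The case $x=y$ of the lemma shows that the embedded trees are also within Hausdorff distance $Lw$, including the branches that carry no mass. We do not know whether the factor $1+K$ is optimal for $K>1$.

\begin{thebibliography}{99}

\bibitem{bbi} D.~Burago, Y.~Burago, and S.~Ivanov. {\em A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{cardona} G.~Cardona, A.~Mir, F.~Rossell\'o, L.~Rotger, and D.~S\'anchez. Cophenetic metrics for phylogenetic trees, after Sokal and Rohlf. {\em BMC Bioinformatics}, 14:3, 2013.

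\bibitem{cm} G.~Carlsson and F.~M\'emoli. Characterization, stability and convergence of hierarchical clustering methods. {\em J. Mach. Learn. Res.}, 11:1425--1470, 2010.

\bibitem{curry22} J.~Curry, H.~Hang, W.~Mio, T.~Needham, and O.~B. Okutan. Decorated merge trees for persistent topology. {\em J. Appl. Comput. Topol.}, 6:371--428, 2022.

\bibitem{curry24} J.~Curry, W.~Mio, T.~Needham, O.~B. Okutan, and F.~Russold. Stability and approximations for decorated Reeb spaces. In {\em 40th International Symposium on Computational Geometry}, 2024. arXiv:2312.01982.

\bibitem{dudley} R.~M. Dudley. {\em Real Analysis and Probability}. Cambridge University Press, 2002.

\bibitem{gasparovic} E.~Gasparovic, E.~Munch, S.~Oudot, K.~Turner, B.~Wang, and Y.~Wang. Intrinsic interleaving distance for merge trees. {\em La Matematica}, 2025. arXiv:1908.00063.

\bibitem{hang} H.~Hang, F.~M\'emoli, and W.~Mio. A topological study of functional data and Fr\'echet functions of metric measure spaces. {\em J. Appl. Comput. Topol.}, 3:359--380, 2019.

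\bibitem{kuratowski} C.~Kuratowski. Quelques probl\`emes concernant les espaces m\'etriques non-s\'eparables. {\em Fund. Math.}, 25:534--545, 1935.

\bibitem{li} M.~Li, X.~Yan, L.~Yan, T.~Needham, and B.~Wang. Flexible and probabilistic topology tracking with partial optimal transport. arXiv:2302.02895, 2023.

\bibitem{mn} W.~Mio and T.~Needham. Robust representation and estimation of barycenters and modes of probability measures on metric spaces. arXiv:2505.09609, 2025.

\bibitem{morozov} D.~Morozov, K.~Beketayev, and G.~Weber. Interleaving distance between merge trees. In {\em Proceedings of TopoInVis}, 2013.

\bibitem{munch} E.~Munch and A.~Stefanou. The $\ell^\infty$-cophenetic metric for phylogenetic trees as an interleaving distance. arXiv:1803.07609, 2018.

\bibitem{scm} Z.~Smith, S.~Chowdhury, and F.~M\'emoli. Hierarchical representations of network data with optimal distortion bounds. In {\em 50th Asilomar Conference on Signals, Systems and Computers}, pages 1834--1838, 2016.

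\bibitem{sokal} R.~R. Sokal and F.~J. Rohlf. The comparison of dendrograms by objective methods. {\em Taxon}, 11:33--40, 1962.

\bibitem{sturm} K.-T. Sturm. On the geometry of metric measure spaces. I. {\em Acta Math.}, 196:65--131, 2006.

\bibitem{villani} C.~Villani. {\em Optimal Transport: Old and New}. Springer, 2009.

\bibitem{weed} J.~Weed and F.~Bach. Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. {\em Bernoulli}, 25:2620--2648, 2019.

\end{thebibliography}

\end{document}
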